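\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathrm{d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\title[Continuation through the center]{Slow-fast pseudo-Abelian integrals:
continuation through the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobie\'nski, Marde\v{s}i\'c and
Novikov on the local boundedness of the number of zeros of pseudo-Abelian
integrals of slow-fast Darboux systems. Contour integrals in one complex
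variable replace the transport of cycles and the blow-up of the foliation.
\end{abstract}

\maketitle

\section{Introduction and main result}

When a planar Darboux integrable system is perturbed, the first order term of
the return map is given by a pseudo-Abelian integral. For generic systems the
number of zeros of such integrals is locally bounded \cite{n,bm}, and the same
is true when an exponential factor is unfolded \cite{bmn}. The slow-fast
degeneration, in which one exponent tends to zero, was settled by Bobie\'nski,
Marde\v{s}i\'c and Novikov \cite{sf}. This note gives a simpler proof of their
theorem.

Let $P_0,\dots,P_k\in\R[x,y]$ and $a_1,\dots,a_k>0$. Put
\[
M=\prod_{j=1}^kP_j,\qquad H_0=\prod_{j=1}^kP_j^{a_j},\qquad
H_\ep=H_0P_0^{\ep}.
\]
The system $P_0M\,\dr H_\ep/H_\ep=0$ has the slow manifold $P_0=0$ and the
fast foliation $H_0=\mathrm{const}$. Let $D$ be a compact region bounded by the
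slow manifold and by some of the other curves $P_j=0$, with all $P_j$ positive
in $\Int D$. The genericity assumptions of \cite{sf} are as follows.
\begin{itemize}
\item[(A1)] In $D$ the curves $P_j=0$, $0\le j\le k$, are nonsingular and have
normal crossings. The function $H_0$ has no critical point in $\Int D$.
\item[(A2)] In $D$ the slow manifold is transverse to the fast foliation,
except at one \emph{turning point}, where it has quadratic contact with a
regular leaf.
\end{itemize}
For small $\ep>0$ the only critical point of $H_\ep$ in $\Int D$ is a
nondegenerate center, born from the turning point. If $t_\ep$ is its critical
value, the rest of $\Int D$ is filled by ovals
$\gamma_\ep(t)\subset\{H_\ep=t\}$, $0<t<t_\ep$. For a real one-form $\eta$,
polynomial or just analytic near $D$, the pseudo-Abelian integral is
\[
I=\int_{\gamma_\ep(t)}\frac{\eta}{P_0M}.
\]

\begin{example}\label{ex}
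The model case of \cite{sf} is $H_\ep=(1-y)(y-x^2)^\ep$ on
$D=\{x^2\le y\le1\}$. The turning point is the origin and the center is
$(0,\ep/(1+\ep))$.
\end{example}

Let the polynomials $P_j$, the exponents $a_j$ and the form $\eta$ depend
analytically on a finite-dimensional parameter $\mu$, and write
$\la=(\ep,\mu)$.

\begin{theorem}[\cite{sf}]\label{main}
Suppose that \textup{(A1)} and \textup{(A2)} hold for $\mu=\mu_0$. Then the
number of isolated zeros of $I$ in $(0,t_\ep)$, counted with multiplicity, is
bounded uniformly over all $\la$ with $\ep>0$ in a neighborhood of
$\la_0=(0,\mu_0)$. The same holds near $(\ep_0,\mu_0)$ for every $\ep_0>0$ at
which the phase portrait described above persists.
\end{theorem}

The proof in \cite{sf} applies the argument principle in a sector of opening
$2\pi\ep$ in the $t$-plane. It transports the ovals to complex leaves,
identifies their variation with a figure eight cycle, and follows both families
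of cycles in the charts of a weighted blow-up of the foliation in
$(x,y,\ep)$-space. At $t=0$ it relies on asymptotic expansions from earlier
papers.

We keep the sector, but none of these constructions is needed. Near the center
we write $I$ as an integral in the variable $\log P_0$ over a rectangle that
does not depend on $t$. This continues $I$ \emph{through} the center, to values
$t>t_\ep$ where there is no real oval and where $I$ is analytic in $\ep$ at
$\ep=0$. We close the sector there. On its two sides the slow part of the
integral is real, so it drops out of $\im I$. At $t=0$ a mean value of
$\log|I|$, as in Jensen's formula and Littlewood's lemma, replaces the
expansions. The only nonelementary tool is Gabrielov's finiteness theorem.

\subsection*{Acknowledgment of sources}
Counting zeros through the imaginary part on the boundary is Petrov's method
\cite{p}. Its iteration near a polycycle, with the cutting of the oval into
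sides and corners, comes from \cite{n,bm}. The $\ep$-variation comes from
\cite{sf}. For Example~\ref{ex}, Bobie\'nski and Gavrilov \cite{bg} view a
piece of a leaf as a double cover of a disc with two branch points, one of
which becomes real on the boundary of their domain. Section~\ref{sec:center}
uses the same picture; in \cite{bg} it is combined with the blow-up. The
uniform bound for limit cycles announced in \cite{o} would bound the number of
sign changes of $I$ for polynomial $\eta$; it is not used here.

\section{Variation and zeros}\label{sec:var}

We work in the variable $s=-\log t$ and write $I=I(s)$. A holomorphic function
is called \emph{real} if it is real for real arguments. Put
\[
\var_aF(s)=\frac{F(s+i\pi a)-F(s-i\pi a)}{2i}.
\]
These operators commute, and $\var_a$ annihilates $2\pi ia$-periodic functions.
If $F$ and $s$ are real, then $\var_aF(s)=\im F(s+i\pi a)$.

The parameter $\la$ ranges over a closed ball $\Lambda$ centered at $\la_0$,
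which we shrink finitely many times. A number is \emph{bounded} if it has a
bound independent of $\la$. Analytic on a closed set means analytic in a
neighborhood of it.

Gabrielov's theorem (\cite{g}, see also \cite[Theorem 3.14]{bim}) says that the
fibers of a relatively compact semianalytic subset of $\R^m\times\R^n$ over the
points of $\R^n$ have a uniformly bounded number of connected components. In
particular, a function analytic on $[c,d]\times\Lambda$ has a bounded number of
isolated zeros in $[c,d]$.

\begin{lemma}\label{petrov}
Let $F$ be real and holomorphic on the half-strip $\re s\ge\sigma$,
$|\im s|\le\pi a$, and let $F=O(e^{K\re s})$ there, with $K\ge0$. Let $n$ be
the number of isolated zeros of $\im F$ on the vertical side, and $n'$ that of
$\var_aF$ on $(\sigma,\infty)$. Then $F$ has at most $n+n'+aK+2$ isolated zeros
in $(\sigma,\infty)$, counted with multiplicity.
\end{lemma}

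\begin{proof}
Assume $F\not\equiv0$. The function
$m(x)=\int_{-\pi a}^{\pi a}\log|F(x+iy)|\,\dr y$ is continuous, and
$m(x)\le2\pi aKx+O(1)$. For $x$ outside a discrete set, $F$ has no zero on the
segment $\re s=x$. By the Cauchy--Riemann equations, $m'(x)$ is then the
increment of $\arg F$ along this segment. Hence this increment is at most
$2\pi aK+\pi$ for some arbitrarily large $x$.

Cut the half-strip at such an $x$ and apply the argument principle. Exclude the
zeros on the boundary by small arcs, along which $\arg F$ decreases. Between
consecutive zeros of $\im F$ the argument changes by at most $\pi$, and it does
not change where $\im F\equiv0$. So the left side contributes at most
$\pi(n+1)$, and each horizontal side at most $\pi(n'+1)$. Add the four bounds
and divide by $2\pi$.
\end{proof}

A family $F(s,\la)$ is \emph{of polycycle type} if, for some $\sigma$ and $K$
independent of $\la$,
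\begin{itemize}
\item it is analytic on $\{\re s\ge\sigma\}\times\Lambda$, real and holomorphic
in $s$, and $O(e^{K|s|})$;
\item it is annihilated by a fixed product of operators $\var_{a_j}$,
$1\le j\le k$, repetitions allowed.
\end{itemize}
This class is stable under sums, under each $\var_{a_j}$ and under $\var_\ep$.

\begin{corollary}\label{poly}
A family of polycycle type has a bounded number of isolated zeros in
$(\sigma,\infty)$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{petrov} and induction on the length of the product. At each step
$n$ is bounded by Gabrielov's theorem.
\end{proof}

One formula gives the variation both near a saddle and along the slow manifold.

\begin{lemma}\label{corner}
Let $A(h,p)$ be holomorphic for $\re h\ge c$, $|\im h|<d$, $0<|p|\le r$, and
let $0<\pi b<d\le\infty$. Then
\begin{equation}\label{L}
L(s)=\frac1b\int_c^{s+b\log r}A\bigl(h,e^{(h-s)/b}\bigr)\,\dr h
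\end{equation}
is holomorphic for $\re s>c-b\log r$, $|\im s|<d$, and
\begin{equation}\label{varL}
\var_bL(s)=\frac12\int_{-\pi}^{\pi}
A\bigl(s+b\log r+ib\theta,\,-re^{i\theta}\bigr)\,\dr\theta .
\end{equation}
\end{lemma}

\begin{proof}
On the segment of integration $|e^{(h-s)/b}|\le r$. The integrals
$L(s\pm i\pi b)$ have the same integrand $A(h,-e^{(h-s)/b})$, so their
difference is the integral between their upper limits.
\end{proof}

\section{Continuation through the center}\label{sec:center}

Put $h=-\log H_0$ and $p=P_0$, so that the oval is $h=s+\ep\log p$. Where
$(h,p)$ are local coordinates, the form $\eta/(P_0M)$ restricts to the ovals as
$X\,\dr p/p$, with
\begin{equation}\label{X}
pX=\frac{\eta\wedge(p\,\dr h-\ep\,\dr p)}{M\,\dr p\wedge\dr h}.
\end{equation}

The minimum of $h$ on $D$ can only be attained at the turning point. By (A2)
and the Morse lemma with parameters, there are coordinates $(\xi,p)$ near this
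point, analytic in $\mu$, such that
\[
h=f(p)+\xi^2,\qquad f'(0)>0 .
\]
Multiplying $H_0$ and $P_0$ by positive constants, we get $f(0)=0$ and
$f'(0)=1$. An oval passes through the two points $(\pm\xi,p)$ with opposite
signs of $\dr p$. For a suitable orientation their joint contribution is
$A\,\dr p/p$, where
\begin{equation}\label{A}
A(h,p)=X(\xi,p)-X(-\xi,p)=\frac{B(h,p)}{p\sqrt{h-f(p)}} .
\end{equation}
The function $B$ is real and analytic in $(h,p,\la)$. Indeed, $p\xi X$ is
analytic by \eqref{X}, and $B$ is twice its even part in $\xi$.

Fix $0<r<1/100$ such that $B$ and $f$ are holomorphic for $|h|,|p|\le100r$,
with $|f'-1|\le1/2$. Then $f$ is injective and
\begin{equation}\label{f}
|p|/2\le|f(p)|\le3|p|/2 .
\end{equation}
A few more smallness conditions on $r$ appear below; none of them involves
$\ep$. The ball $\Lambda$ is chosen after $r$, so $\ep$ is as small as we wish
compared with $r$.

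\begin{proposition}\label{cont}
For $\ep>0$ the integral $I$ extends holomorphically to
\[
W=\{|\re s|\le4r,\ |\im s|<2\pi\ep\}.
\]
Near $s=-3r$ the extension agrees, up to sign, with a function analytic in
$(s,\la)$ in a full neighborhood of $(-3r,\la_0)$.
\end{proposition}

\begin{proof}
Put $p=e^w$, $h=s+\ep w$ and $g(w)=h-f(p)$. Consider the rectangle
\[
Q=\{-5r/\ep\le\re w\le\log(60r),\ |\im w|\le2\pi\}.
\]
For $s\in W$ the function $g$ has no zero on $\partial Q$, for the following
reasons.
\begin{itemize}
\item[(a)] On the horizontal sides $p$ is real, so
$\im g=\im s\pm2\pi\ep\ne0$.
\item[(b)] For $\re w\le-5r/\ep$ we have $\re h\le-r$ and $|f(p)|<r$, so
$\re g<0$.
\item[(c)] On $Q$ we have $|h|\le10r$, so by \eqref{f} every zero satisfies
$|p|\le20r$.
\end{itemize}
Hence the number of zeros of $g$ in $Q$ is the same for all $s\in W$.

We count them for $s$ near $-3r$. If $\re w\le\log r$, then $\re h<-2r$ and
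$|f(p)|<2r$. So the zeros lie in $Q_0=Q\cap\{\re w\ge\log r\}$, and $Q_0$ does
not depend on $\ep$. At $(s,\la)=(-3r,\la_0)$ we have $g=-3r-f(e^w)$, and $f$
takes the value $-3r$ exactly once, at a point of $[-6r,-2r]$. Thus $g$ has two
zeros inside $Q_0$, on the lines $\im w=\pm\pi$, and none on $\partial Q_0$.
For nearby $(s,\la)$ there are still two zeros inside $Q_0$ and none on
$\partial Q_0$.

So $g$ has exactly two zeros in $Q$ for every $s\in W$, and $\sqrt g$ has a
single-valued branch on $W\times\partial Q$. We claim that, for one of the two
branches,
\begin{equation}\label{rect}
I(s)=\frac12\oint_{\partial Q}\frac{B(s+\ep w,e^w)}{e^w\sqrt{g(w)}}\,\dr w .
\end{equation}
The center is given by $\xi=0$, $pf'(p)=\ep$. Its coordinate $w$ lies in $Q$,
and its level $s_\ep$ tends to $0$ with $\ep$. For $s_\ep<s\le4r$ the function
$g$ equals $s-s_\ep>0$ at this point and is negative at both ends of
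$Q\cap\R$. Its two zeros $w_-<w_+$ are therefore real. The oval is
$\xi^2=g(w)$, and $I=\int_{w_-}^{w_+}A\,\dr w$. Shrinking $\partial Q$ onto
$[w_-,w_+]$ proves the claim.

The right-hand side of \eqref{rect} is holomorphic in $W$. Near $s=-3r$ we may
replace $Q$ by $Q_0$, and the integral over $\partial Q_0$ is analytic in
$(s,\la)$.
\end{proof}

\begin{proposition}\label{J}
The function $J=\var_\ep I$ has a bounded number of isolated zeros in
$[-4r,4r]$.
\end{proposition}

\begin{proof}
For real $s$ we have $J(s)=\im I(s+i\pi\ep)$. Write \eqref{rect} at the point
$s+i\pi\ep$ in the variable $v=w+i\pi$, so that $-\pi\le\im v\le3\pi$. Then
\[
h=s+\ep v,\qquad p=-e^v,\qquad g=s+\ep v-f(-e^v)
\]
are all real for real $v$. Along the real segment of the rectangle, $g$ has
positive derivative and changes sign. So it has exactly one real zero $v_0$,
which is simple. The second zero $v_1$ cannot satisfy $|\im v_1|\le\pi$, since
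$\bar v_1$ would then be a third one. Thus
\[
v_1=\log\rho+i\phi,\qquad 0<\rho\le20r,\quad \pi<\phi<3\pi .
\]
Shrinking the contour, we get $I(s+i\pi\ep)=\pm\int_{v_0}^{v_1}A\,\dr v$ along
any simple broken line inside the rectangle. We use the broken line with one
vertex, at $v_2=\log\rho+1<\log(60r)$.

Take $\rho$ and $\phi$ as new variables. Write
$f(-\rho e^{i\phi})=\rho(\alpha+i\beta)$, where $\alpha,\beta$ are real
analytic in $(\rho,\phi,\la)$ and $\alpha+i\beta=-e^{i\phi}$ for $\rho=0$. The
equation $g(v_1)=0$ reads
\begin{equation}\label{root}
s=\rho\alpha-\ep\log\rho,\qquad \ep\phi=\rho\beta .
\end{equation}
On the segment $v=\log\rho+u+i(1-u)\phi$, $0\le u\le1$, which joins $v_1$ to
$v_2$, this gives
\[
h=\rho\bigl(\alpha+i(1-u)\beta+u\beta/\phi\bigr),\qquad
p=-\rho\,e^{u+i(1-u)\phi}.
\]
These expressions no longer contain $\log\rho$, and $h=f(p)$ for $u=0$. Hence
$g=\rho\,u\,U$, where $U$ is analytic in $(u,\rho,\phi,\la)$ on the compact
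convex set $[0,1]\times[0,20r]\times[\pi,3\pi]\times\Lambda$. For $\rho=0$ the
triangle inequality gives
\[
|uU|\ge e^u-1-u/\pi\ge u/2,\qquad U|_{u=1}=e+\alpha+\beta/\phi>0 .
\]
So, for $r$ small, $U$ has no zero on this set and is positive for $u=1$.

In particular $g(v_2)>0$, that is, $v_0<v_2$. On $(v_0,v_2]$ we have $g>0$, so
$A$ is real there and this segment contributes nothing to $J$. On the other
segment we substitute $u=\tau^2$ and obtain $J(s)=\pm\rho^{-3/2}\Psi$, where
\[
\Psi(\rho,\phi,\la)=\im\int_0^1
\frac{2(1-i\phi)\,B(h,p)}{e^{u+i(1-u)\phi}\sqrt U}\bigg|_{u=\tau^2}\dr\tau
\]
is analytic on $[0,20r]\times[\pi,3\pi]\times\Lambda$.

By Gabrielov's theorem the set
\[
Z_\la=\{(\rho,\phi)\in(0,20r]\times[\pi,3\pi]:\ \ep\phi=\rho\beta,\ \Psi=0\}
\]
has a bounded number of components. So does its image under the continuous map
$s=\rho\alpha-\ep\log\rho$. Within $[-4r,4r]$ this image is exactly the zero
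set of $J$. Indeed, a solution of \eqref{root} gives a nonreal zero of $g$,
which lies in the rectangle by (b) and therefore equals $v_1$.
\end{proof}

\section{Proof of the Theorem}

It remains to describe $I$ for $s>3r$. Every component of $D\cap\{p=0\}$
contains a minimum of the restriction of $h$, and a closed component would
also contain a maximum. By (A2) this set is therefore a single side of
$\partial D$. Near this side the map $(h,p)$ has two sheets over $\{h>f(p)\}$.
The difference of the values of $X$ on the two sheets extends $A$ along the
whole side.

At an endpoint $P_0=P_j=0$ of the side, $z=e^{-h/a_j}$ and $p$ are analytic
coordinates, and $zpX$ is analytic by \eqref{X}. Since the side is compact, the
following holds for small $r$.
\begin{itemize}
\item[$(*)$] The function $pA$ is analytic in $(h,p,\la)$ for $\re h\ge2r$,
$|\im h|<r$, $|p|\le r$. For large $\re h$ it is a sum of two terms
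$z^{-1}C(z,p,\la)$, one for each endpoint, with $C$ real and analytic for small
$|z|$ and $|p|\le r$.
\end{itemize}
For $s\ge3r$ the curve $p=r$ cuts the oval into a \emph{slow arc} $p\le r$ and
a \emph{fast arc} $p\ge r$. The fast arc is defined for all $\la\in\Lambda$,
whatever the sign of $\ep$.

\begin{lemma}\label{fast}
The integral $R(s,\la)$ along the fast arc is analytic on
$[3r,\infty)\times\Lambda$ and is of polycycle type.
\end{lemma}

\begin{proof}
For large $s$ the arc follows the sides $P_j=0$, $j\ge1$. At a vertex where two
of them meet, absorb the nonvanishing factors of $H_\ep$ into one of the two
equations. This gives coordinates, analytic in $\la$, in which
$H_\ep=z_1^{a_j}z_2^{a_l}$. Cut the arc at $z_1=r$ and at $z_2=r$. Below, $C$
denotes various real analytic functions.

Along a compact piece of a side, $z=H_\ep^{1/a_j}$ is an analytic submersion
and $z\eta/(P_0M)$ is analytic. The corresponding part of $R$ is thus
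$z^{-1}C(z,\la)$ with $z=e^{-s/a_j}$, and $\var_{a_j}$ annihilates it.

Near a vertex the arc is $z_1=e^{-u/a_j}$, $z_2=e^{(u-s)/a_l}$, and the form
restricts to $C(z_1,z_2,\la)\,\dr u/(z_1z_2)$. Its integral has the form
\eqref{L} with $b=a_l$, $c=-a_j\log r$, $d=\infty$, and is $O(e^{K|s|})$. By
\eqref{varL}, the operator $\var_{a_l}$ turns it into a $2\pi ia_j$-periodic
function, so $\var_{a_j}\var_{a_l}$ annihilates it. Hence $R$ is of polycycle
type.

On the remaining compact interval of $s$, the arcs $\{h=s,\ p\ge r\}$ for
$\la=\la_0$ are regular and transverse to $p=r$. There $R$ is analytic by the
implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ep>0$. On the slow arc $p=e^{(h-s)/\ep}$ and $\dr p/p=\dr h/\ep$. If
$\re s>3r$ and $|h|\le2r$, then $|p|<r$ and $|f(p)|<3r/2$. By Rouch\'e's
theorem $h-f(p)$ has exactly one zero $h_*$ in the disc $|h|\le 2r$. For real
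$s$ this zero is real, and the slow arc covers $[h_*,\,s+\ep\log r]$ twice.
Splitting this interval at $h=2r$, we get
\begin{equation}\label{split}
I=T+L+R,\qquad
T(s)=-\frac1{2\ep}\oint_{|h|=2r}A\bigl(h,e^{(h-s)/\ep}\bigr)\,\dr h ,
\end{equation}
where $L$ is the integral \eqref{L} with $b=\ep$, $c=2r$, $d=r$. The circle
starts at $h=2r$ with the principal value of the square root in \eqref{A}, and
shrinking it onto $[h_*,2r]$ gives $T=\ep^{-1}\int_{h_*}^{2r}A\,\dr h$.

The function $T$ is holomorphic and $2\pi i\ep$-periodic for $\re s>3r$. By
Lemmas~\ref{corner} and \ref{fast}, formula \eqref{split} and
Proposition~\ref{cont} together continue $I$ to the half-strip
\[
\re s\ge-3r,\qquad |\im s|\le\pi\ep .
\]
We apply Lemma~\ref{petrov} to it, with $a=\ep$, and bound the three terms.

\emph{The term $n$.} By Proposition~\ref{cont}, the function
$\im I(-3r+i\pi\ep\theta)$ is, up to sign, analytic in
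$(\theta,\la)\in[-1,1]\times\Lambda$. So $n$ is bounded.

\emph{The term $n'$.} For $s\ge4r$ we have $\var_\ep T=0$, so by \eqref{varL}
\[
J(s)=\var_\ep R(s)+\frac12\int_{-\pi}^{\pi}
A\bigl(s+\ep\log r+i\ep\theta,\,-re^{i\theta}\bigr)\,\dr\theta .
\]
By $(*)$ and Lemma~\ref{fast}, the right-hand side is analytic on
$[4r,\infty)\times\Lambda$ and is of polycycle type. Corollary~\ref{poly}
bounds the number of isolated zeros of $J$ on some $(\sigma,\infty)$,
Gabrielov's theorem on $[4r,\sigma]$, and Proposition~\ref{J} on $[-3r,4r]$. So
$n'$ is bounded.

\emph{The term $aK$.} In the integrals $T$ and $L$ we have
$|p|^{-1}\le e^{(\re s+2r)/\ep}$. The factor $pA$, the lengths of the paths and
$R$ are $O(e^{K_0\re s})$, with $K_0$ independent of $\la$. Hence
$I=O(e^{2\re s/\ep})$ for each small $\ep$, and we may take $aK=2$.

This proves the theorem near $\ep=0$. Near $\ep_0>0$ we regard $\ep$ as one
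more exponent $a_j$. The proof of Lemma~\ref{fast}, applied to the whole oval,
shows that $I$ itself is of polycycle type. On the remaining compact interval
$I$ is analytic in $(s,\la)$, including at the center by the Morse lemma.
Corollary~\ref{poly} and Gabrielov's theorem give the bound.
\end{proof}

\section{Concluding remarks and open problems}

\begin{remark}
The objects of \cite{sf} can be recognized in the formulas. The contour
$\partial Q_0$, lifted to the fast leaf $h=-3r$, is homologous to a figure
eight around the two complex points where this leaf meets the slow manifold.
So beyond the center the oval itself has become a figure eight cycle, which
explains why $I$ is analytic in $\ep$ there. All that remains of the blow-up
is the use of the polar coordinates $\rho,\phi$ of one branch point in
Proposition~\ref{J}.
\end{remark}

As in \cite{sf}, the bound is not effective, because it comes from Gabrielov's
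theorem. We have not treated the further configurations listed at the end of
that paper, such as additional tangencies of saddle type, or cycles surrounding
several newborn singular points. A fold of the map $(h,p)$ is present at every
quadratic contact, and it would be interesting to know whether a formula like
\eqref{rect} handles those cases too.

\end{document}
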